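\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\curv}{\mathfrak{c}}
\newcommand{\NT}{N_{\T}}
\newcommand{\NR}{N_{\R}}
\newcommand{\Sc}{\operatorname{Sc}}

\title{Optimally Curved Tori in Balls of Least Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

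\begin{document}

\begin{abstract}
An $n$-torus immersed in a Euclidean unit ball has normal curvature at
least $\sqrt{3n/(n+2)}$.  We show that the least dimension of a ball in
which this value is attained is $6$, $56$, and $552$ for $n=2$, $7$, and
$23$.  For every $n\geq2$ it is at least $n(n+1)$ and less than $8n^2$,
and it is asymptotic to $n^2$ along the powers of $4$.  The lower bound
assumes no symmetry.  It is attained exactly by the tori whose
frequencies form a tight spherical $5$-design generating a lattice.
For the $3$-torus in the $12$-ball, the optimal curvature is an infimum
that is not attained.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

Let $B^N\subset\R^N$ be the closed unit ball, and let $n\geq2$.  The
normal curvature of a smooth immersion $f$ of an $n$-manifold into $B^N$
is
\[
 \curv(f)=\sup_{|v|=1}|A(v,v)|,
\]
where $A$ is the second fundamental form and $v$ runs over the unit
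tangent vectors of the induced metric.  Gromov~\cite{Gro22,Gro25} found
flat tori $\T^n\subset B^N$, for large $N$, whose normal curvature is
\[
 \kappa_n=\sqrt{\frac{3n}{n+2}}.
\]
Petrunin~\cite{Pet24} proved that $\curv(f)\geq\kappa_n$ for every
immersed $n$-torus in every $B^N$.  We study how large $N$ must be for
equality to occur.

Gromov raises this question in \cite[Section~2]{Gro25}.  He notes that
only a poor bound, roughly $10^{10^n}$, is available for the smallest
Clifford torus containing one of his examples.  Circles of unequal radii
and Hilbert's rational identities \cite[Section~2.1.B]{Gro22} reduce the
ambient dimension to $O(n^4)$; see also Chodosh and
Li~\cite[Remark~11]{CL} for the passage from designs to tori.  In
dimension about $16n^2$, Gromov obtains isometric immersions of $\R^n$
with curvature $\kappa_n$, but closed tori only with curvature
$\kappa_n+\varepsilon$.  The difficulty is arithmetic, since the
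frequencies of a closed torus must lie in a lattice.  The
$5$-designs of size $O(n^2)$ constructed by Arman, Bondarenko, Prymak,
and Radchenko~\cite{ABPR} are not subject to this requirement.

In the other direction, Gromov suggests that curvature at most $\sqrt3$
may be impossible when $N$ is much smaller than $n^2$.
Yakovlev~\cite[Proposition~3.7]{Yak26} proved that a torus of curvature
$\kappa_n$ is flat and minimal in the unit sphere, with the same normal
curvature in all directions.  Its second fundamental form is then
injective on symmetric tensors, which gives $N\geq n(n+3)/2$.  For a
torus that is an orbit of a group of rotations, the bounds of Delsarte,
Goethals, and Seidel~\cite{DGS} and of M\"oller~\cite{Mol79} for cubature
formulas give $N\geq n(n+1)$.  This argument does not cover all tori:
Yakovlev also constructed tori of curvature $\kappa_n$ that are not
equivariant, for every $n\geq3$.

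Write $\mathcal C_N(\T^n)$ for the infimum of $\curv(f)$ over all smooth
immersions $\T^n\to B^N$, and $\mathcal C_N(\R^n)$ for the infimum over
all smooth isometric immersions of Euclidean space $\R^n$ into $B^N$.
Define
\begin{align*}
 \NT(n)&=\min\{N:\text{some immersion }f:\T^n\to B^N
                \text{ has }\curv(f)=\kappa_n\},\\
 \NR(n)&=\min\{N:\mathcal C_N(\R^n)=\kappa_n\}.
\end{align*}
We call a torus \emph{optimal} if its normal curvature is $\kappa_n$.
The definition of $\NT(n)$ places no condition on the induced metric.
The definition of $\NR(n)$ does not require the infimum to be attained.

Our first result extends the cubature bound to arbitrary immersions.
The proof replaces the frequencies by the Gram matrix of the third
derivatives at a single point.

\begin{theorem}\label{thm:lower}
For every $n\geq2$,
\[
 \NT(n)\geq\NR(n)\geq n(n+1).
\]
In particular, every optimal $n$-torus in $B^N$ has $N\geq n(n+1)$.
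\end{theorem}

For the upper bound, we adjust the classical cubature formulas coming
from binary codes so that all their nodes lie in one lattice.

\begin{theorem}\label{thm:upper}
Let $q\geq n$ be a power of $2$.  There is an embedded optimal $n$-torus
in $B^N$ with
\[
 N\leq2q^2+6n-4.
\]
If $q$ is a power of $4$, there is one with $N\leq q^2+6n-4$.  If $n$
itself is a power of $4$, there is one with $N\leq n(n+2)$.
\end{theorem}

\begin{corollary}\label{cor:order}
One has $n(n+1)\leq\NT(n)<8n^2$ for every $n\geq2$, and
\[
 \liminf_{n\to\infty}\frac{\NT(n)}{n^2}=1.
\]
The same statements hold for $\NR(n)$.
\end{corollary}

To describe equality in Theorem~\ref{thm:lower}, put $M=n(n+1)/2$, and
let $S\subset\R^n$ be the sphere of radius $\sqrt n$ about the origin.
A \emph{tight $5$-design} is a set $X=\{\pm\xi_1,\ldots,\pm\xi_M\}\subset S$
on which every polynomial of degree at most $5$ has the same average as
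on $S$.  It determines the map
\[
 F_X(x)=\frac1{\sqrt M}
 \bigl(e^{\ii\xi_1\cdot x},\ldots,e^{\ii\xi_M\cdot x}\bigr)
 \in\C^M=\R^{n(n+1)}.
\]

\begin{theorem}\label{thm:equality}
Every optimal $n$-torus in $B^{n(n+1)}$ has universal covering map $F_X$
for some tight $5$-design $X$, up to an orthogonal transformation of the
target.  Moreover:
\begin{enumerate}
\item $\NR(n)=n(n+1)$ if and only if a tight $5$-design exists in $\R^n$;
\item $\NT(n)=n(n+1)$ if and only if a tight $5$-design exists in $\R^n$
      and $n+2$ is a square.
\end{enumerate}
\end{theorem}

Tight $5$-designs exist for $n=2,3,7,23$~\cite{DGS}.  The case $n=3$ is
the icosahedron, which does not generate a lattice.

\begin{corollary}\label{cor:values}
One has
\[
 \NT(2)=6,\qquad \NT(7)=56,\qquad \NT(23)=552,
\]
and $\NR$ takes the same values.  For $n=3$, one has $\NR(3)=12<\NT(3)$.
The infimum $\mathcal C_{12}(\T^3)$ equals $\kappa_3$ and is not attained.
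\end{corollary}

These results determine the order of $\NT(n)$ for all $n$, but not its
exact value for all $n$.  They concern the optimal curvature $\kappa_n$;
Gromov's suggestion for the slightly larger value $\sqrt3$ is not
settled here.

The paper is organized as follows.
Section~\ref{sec:moments} proves Theorem~\ref{thm:lower}.  We reduce
both problems to one system of equations on $\R^n$ and bound the rank of
a moment matrix attached to each solution.

Section~\ref{sec:constructions} proves Theorem~\ref{thm:upper} and
Corollary~\ref{cor:order} by constructing rational cubature formulas
with $O(n^2)$ nodes.

Section~\ref{sec:tight} proves Theorem~\ref{thm:equality} and
Corollary~\ref{cor:values}.  It ends with the questions that remain open.

\section{Derivative moments and the dimension bound}\label{sec:moments}

At curvature $\kappa_n$, the inner products of derivatives of total order
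at most $5$ are forced.  Those of total order $6$ may vary from point to
point, but they still have the algebraic form of moments.  This is enough
to bound the dimension.

\subsection{Notation}\label{subsec:notation}

Let $\Pol_k$ be the space of real forms of degree $k$ in $\xi\in\R^n$, so
that $\dim\Pol_2=M$.  We identify $v\in\R^n$ with the linear form
$\xi\mapsto v\cdot\xi$.  The powers $v^k$ span $\Pol_k$.  For
$p\in\Pol_k$, we write $p(\partial)$ for the corresponding differential
operator; thus $v(\partial)=\partial_v$ and $|\xi|^2$ corresponds to
$\Delta$.  The uniform probability measure $\sigma$ on $S$ satisfies
\begin{equation}\label{eq:sphere-moments}
 \int(v\cdot\xi)^2\,d\sigma=|v|^2,\qquad
 \int(v\cdot\xi)^4\,d\sigma=\kappa_n^2|v|^4.
\end{equation}

Call a smooth map $f:\R^n\to\R^N$ \emph{extremal} if
\begin{equation}\label{eq:extremal}
 |f|=1,\qquad |\partial_vf|=|v|,\qquad
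 |\partial_v^2f|=\kappa_n|v|^2,\qquad \Delta f=-nf
\end{equation}
for all $v\in\R^n$.  For any isometric immersion of $\R^n$, one has
$A(v,v)=\partial_v^2f$.  Hence an extremal map is an isometric immersion
into $B^N$ with $\curv(f)=\kappa_n$.

For a general immersion, let $H=\operatorname{tr}A$, and let $Z$ be the
average of $|A(v,v)|^2$ over the unit tangent vectors at a point.  Then
$n(n+2)Z=2|A|^2+|H|^2$.  The Gauss equation $\Sc=|H|^2-|A|^2$ takes
Petrunin's form
\begin{equation}\label{eq:gauss}
 \Sc=\frac32|H|^2-\frac{n(n+2)}2Z.
\end{equation}

\subsection{Rigidity at the optimal curvature}\label{subsec:rigidity}

The next proposition is the equality case of Petrunin's
argument~\cite{Pet24}, established by
Yakovlev~\cite[Proposition~3.7]{Yak26}.  We give a proof for
completeness.  It uses the theorem that every metric of nonnegative
scalar curvature on $\T^n$ is flat~\cite[Corollary~A]{GL80}.

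\begin{proposition}\label{prop:torus-rigidity}
Let $f:\T^n\to B^N$ be a smooth immersion with $\curv(f)\leq\kappa_n$.
Then the induced metric $g$ is flat, and the lift of $f$ to the universal
cover $\R^n$ is extremal.
\end{proposition}

\begin{proof}
Put $h=1-|f|^2\geq0$, and split $f=f^\top+f^\perp$ into its tangential
and normal parts.  Along a unit-speed geodesic $\gamma$,
\[
 h''=-2-2\langle f,A(\gamma',\gamma')\rangle\leq2\kappa_n-2\leq2.
\]
Hence $0\leq h(0)+h'(0)s+s^2$ for all real $s$, so $h'(0)^2\leq4h(0)$.
Since $\nabla h=-2f^\top$, this gives
\begin{equation}\label{eq:tangential}
 |f^\top|^2\leq h.
\end{equation}

Set $\varphi=-3n|f|^2/(4(n-1))$ and $\widetilde g=e^{2\varphi}g$.  Using
$\Delta|f|^2=2n+2\langle H,f\rangle$, we obtain
\begin{align*}
 e^{2\varphi}\,\widetilde{\Sc}
 &=\Sc-2(n-1)\Delta\varphi-(n-1)(n-2)|\nabla\varphi|^2\\
 &=\Sc+3n^2+3n\langle H,f^\perp\rangle
   -\frac{9n^2(n-2)}{4(n-1)}|f^\top|^2.
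\end{align*}
Substitute \eqref{eq:gauss}, complete the square, and use
$|f^\perp|^2=1-h-|f^\top|^2$.  Together with \eqref{eq:tangential}, this
yields
\begin{align*}
 e^{2\varphi}\,\widetilde{\Sc}
 &\geq\frac{n(n+2)}2(\kappa_n^2-Z)+\frac32|H+nf^\perp|^2
   +\frac32n^2h-\frac34n^2|f^\top|^2\\
 &\geq\frac{n(n+2)}2(\kappa_n^2-Z)+\frac32|H+nf^\perp|^2+\frac34n^2h.
\end{align*}
All three terms are nonnegative.  Thus $\widetilde g$ is flat, and all
three vanish.  In particular, $|f|=1$, so $\varphi$ is constant, $g$ is
flat, and $\Delta f=H=-nf$.  Finally, $Z=\kappa_n^2$ and
$\curv(f)\leq\kappa_n$ force $|A(v,v)|=\kappa_n|v|^2$.
\end{proof}

By Bieberbach's theorem, the flat torus in this proposition is
$\R^n/\Gamma$ for a lattice of translations $\Gamma$.  For immersions of
Euclidean space, we need a statement that survives passage to a limit.

\begin{proposition}\label{prop:flat-rigidity}
One has $\mathcal C_N(\R^n)\geq\kappa_n$, with equality if and only if
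an extremal map $\R^n\to\R^N$ exists.
\end{proposition}

\begin{proof}
Let $f:\R^n\to B^N$ be an isometric immersion with $\curv(f)<\infty$.
Define $\varepsilon\in\R$ by
$\curv(f)^2=\kappa_n^2+3\varepsilon/(n(n+2))$.  Since $\Sc=0$,
equation~\eqref{eq:gauss} gives
\begin{equation}\label{eq:flat-gauss}
 Z=\frac{3|\Delta f|^2}{n(n+2)},
\end{equation}
and hence $|\Delta f|^2\leq n^2+\varepsilon$.  With $h=1-|f|^2$, we have
$\Delta h=-2n-2\langle\Delta f,f\rangle$, so
\[
 |\Delta f+nf|^2+n^2h+n\Delta h=|\Delta f|^2-n^2\leq\varepsilon.
\]
The function $\psi(x)=\prod_i\operatorname{sech}(x_i/2)$ decays
exponentially together with its derivatives, and it satisfies
$\Delta\psi\geq-n\psi/4$.  Multiplying by $\psi$ and integrating by parts
gives
\begin{equation}\label{eq:weighted-defect}
 \int_{\R^n}\Bigl(|\Delta f+nf|^2+\frac34n^2h\Bigr)\psi\,dx
 \leq\varepsilon\int_{\R^n}\psi\,dx.
\end{equation}
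In particular, $\varepsilon\geq0$.

Suppose that $\curv(f_k)\to\kappa_n$ for a sequence of such immersions.
The sequence is bounded in $C^2$, so a subsequence converges in
$C^1_{\mathrm{loc}}$ to a map $f$ with $|\partial_vf|=|v|$.  By
\eqref{eq:weighted-defect}, we have $|f|=1$ and $\Delta f=-nf$ in the
sense of distributions.  Thus $f$ is smooth.  The Lipschitz bound on
$\partial_vf_k$ in the direction $v$ passes to the limit and gives
$|\partial_v^2f|\leq\kappa_n|v|^2$.  On the other hand,
\eqref{eq:flat-gauss} gives $Z=\kappa_n^2$.  Hence $f$ is extremal.  The
converse was noted after \eqref{eq:extremal}.
\end{proof}

\subsection{Moments of the derivatives}\label{subsec:derivative-moments}

Fix an extremal map $f$.  For forms $p$ and $q$, define a function on
$\R^n$ by
\[
 B(p,q)=\langle p(\partial)f,q(\partial)f\rangle.
\]
For $x\in\R^n$, define a linear functional on $\Pol_6$ by
$L_x(P)=-B(P,1)(x)$.  The device of moving derivatives across an inner
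product, used below, is familiar from the theory of minimal immersions
into spheres; compare do Carmo and Wallach~\cite{dCW71}.

\begin{lemma}\label{lem:moments}
The following identities hold at every $x\in\R^n$:
\begin{align}
 B(p,q)&=0 &&(\deg p+\deg q=5),\label{eq:order-five}\\
 B(p,q)&=\int pq\,d\sigma &&(p,q\in\Pol_2),\label{eq:order-four}\\
 B(p,q)&=L_x(pq) &&(p,q\in\Pol_3),\label{eq:order-six}\\
 L_x(|\xi|^2P)&=n\int P\,d\sigma &&(P\in\Pol_4),\label{eq:trace}\\
 \sum_{i=1}^n\frac{\partial}{\partial x_i}L_x(e_iP)&=0
   &&(P\in\Pol_5).\label{eq:divergence}
\end{align}
Here $e_1,\ldots,e_n$ are the coordinate linear forms.
\end{lemma}

\begin{proof}
The product rule gives
\begin{equation}\label{eq:leibniz}
 \partial_vB(p,q)=B(vp,q)+B(p,vq).
\end{equation}
Suppose that $B(p,q)$ is constant whenever $\deg p+\deg q=k-1$.  Moving
one linear factor at a time, we obtain
\begin{equation}\label{eq:shift}
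 B(p,q)=(-1)^{\deg q}B(pq,1)\qquad(\deg p+\deg q=k).
\end{equation}
If $k$ is odd, then $B(1,P)=-B(P,1)$ for $P\in\Pol_k$.  Since $B$ is
symmetric, it vanishes in total degree $k$.  If $k$ is even, then
\[
 B(v^k,1)=(-1)^{k/2}|\partial_v^{k/2}f|^2.
\]
This is constant for $k=2,4$ by \eqref{eq:extremal}, and the powers $v^k$
span $\Pol_k$.  Starting from $B(1,1)=1$, induction therefore proves
\eqref{eq:shift} for $k\leq6$.  This gives \eqref{eq:order-five} and
\eqref{eq:order-six}.

By \eqref{eq:sphere-moments}, we have $B(P,1)=\int P\,d\sigma$ for
$P=v^4$, and hence for all $P\in\Pol_4$.  This gives
\eqref{eq:order-four}.  It also gives \eqref{eq:trace}, because
$\Delta f=-nf$.

For $P\in\Pol_5$, equation~\eqref{eq:shift} shows that
$2L_x(e_iP)=B(P,e_i)-B(e_iP,1)$.  By \eqref{eq:leibniz}, the divergence of
the right side is
\[
 B(P,|\xi|^2)-B(|\xi|^2P,1)=-nB(P,1)+nB(P,1)=0.\qedhere
\]
\end{proof}

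\subsection{The rank bound}\label{subsec:rank}

Call a linear functional $L$ on $\Pol_6$ \emph{admissible} if
$L(c^2)\geq0$ for all $c\in\Pol_3$ and $L$ satisfies \eqref{eq:trace}.
Its kernel
\[
 K=\{c\in\Pol_3:L(c^2)=0\}
\]
is the radical of the semidefinite form $(c,c')\mapsto L(cc')$.  The
\emph{rank} of $L$ is $\dim\Pol_3/K$.  For $m\in\Pol_1$, let
\[
 T_m:\Pol_2\longrightarrow\Pol_3/K,\qquad T_mq=mq+K.
\]
M\"oller's bound~\cite{Mol79} rests on multiplication by a linear form
that vanishes at no node.  An admissible functional need not be given by
a measure, so there may be no nodes.  We choose the form by maximizing a
rank instead.

\begin{lemma}\label{lem:rank}
If $L$ is admissible, then $T_\ell$ is injective for some
$\ell\in\Pol_1$.  In particular, $L$ has rank at least $M$.
\end{lemma}

\begin{proof}
Choose $\ell$ so that the rank $r$ of $T_\ell$ is maximal.  Let
$T_\ell q_1,\ldots,T_\ell q_r$ be a basis of its image, and let
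$q\in\ker T_\ell$.  We claim that $T_mq$ lies in this image for every
$m\in\Pol_1$.  Otherwise, for small $t\neq0$, the vectors
\[
 T_{\ell+tm}q_1,\quad\ldots,\quad T_{\ell+tm}q_r,\quad
 T_{\ell+tm}(q/t)=T_mq
\]
would be independent, contrary to the choice of $\ell$.

Thus $mq-\ell q'\in K$ for some $q'\in\Pol_2$.  Since $\ell q\in K$,
\[
 L(m^2q^2)=L(mq\cdot\ell q')=L(\ell q\cdot mq')=0.
\]
Summing over $m=e_1,\ldots,e_n$ gives
$0=L(|\xi|^2q^2)=n\int q^2\,d\sigma$.  Hence $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Propositions~\ref{prop:torus-rigidity} and~\ref{prop:flat-rigidity} give
$\NT(n)\geq\NR(n)$.  They also reduce the theorem to a bound on $N$ for
an extremal map $f:\R^n\to\R^N$.  Fix $x$, and put
\[
 E_x=\{q(\partial)f(x):q\in\Pol_2\},\qquad
 O_x=\{c(\partial)f(x):c\in\Pol_3\}.
\]
These subspaces are orthogonal by \eqref{eq:order-five}, and
$\dim E_x=M$ by \eqref{eq:order-four}.  By \eqref{eq:order-six} and
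\eqref{eq:trace}, the functional $L_x$ is admissible and has rank
$\dim O_x$.  Lemma~\ref{lem:rank} now yields
\begin{equation}\label{eq:dimension-count}
 N\geq M+\operatorname{rank}L_x\geq2M=n(n+1).\qedhere
\end{equation}
\end{proof}

\section{Constructions of optimal tori in quadratic dimension}
\label{sec:constructions}

We start from sign vectors whose coordinates are independent in sets of
four.  K\"onig~\cite{Kon95} used such vectors, together with the
coordinate axes, to embed Euclidean spaces isometrically in $\ell_4^N$;
see also \cite[Section~2.1.D]{Gro22}.  After normalization, the sign
vectors and the axes lie in a common lattice only when $n$ is a square.
We remove this restriction at the cost of $2(n-1)$ further nodes.

\subsection{Tori from cubature formulas}\label{subsec:cubature-tori}

A \emph{quartic formula} consists of nodes $\xi_1,\ldots,\xi_k\in S$ and
weights $w_j\geq0$ such that
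\begin{equation}\label{eq:cubature}
 \sum_{j=1}^kw_jP(\xi_j)=\int P\,d\sigma\qquad(P\in\Pol_4).
\end{equation}
The following is Gromov's construction~\cite[Section~3]{Gro22}.

\begin{lemma}\label{lem:gromov}
For a quartic formula with positive weights, the map
\[
 F(x)=\bigl(\sqrt{w_j}\,e^{\ii\xi_j\cdot x}\bigr)_{j=1}^k\in\R^{2k}
\]
is extremal.  If the nodes generate a lattice $\Lambda$ with dual
$\Lambda^*$, then $F$ embeds $\R^n/2\pi\Lambda^*$ as an optimal torus in
$B^{2k}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:cubature} to $|\xi|^4$, $|\xi|^2v^2$, and $v^4$.  By
\eqref{eq:sphere-moments}, this gives the first three identities in
\eqref{eq:extremal}.  The fourth follows from $|\xi_j|^2=n$.  Finally,
$F(x)=F(y)$ exactly when $\xi_j\cdot(x-y)\in2\pi\Z$ for every $j$.
\end{proof}

\subsection{Sign vectors}\label{subsec:signs}

Call a list of $r$ vectors $\epsilon\in\{\pm1\}^n$ \emph{balanced} if
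every product of two or of four distinct coordinates has average zero
over the list.  Deleting coordinates preserves this property.

\begin{lemma}\label{lem:signs}
If $q\geq n$ is a power of $2$, there is a balanced list with $r=q^2$.
If $q$ is a power of $4$, there is one with $r=q^2/2$.
\end{lemma}

\begin{proof}
We may assume that $n=q$.  For the first assertion, take the dual BCH
vectors
\[
 \bigl((-1)^{\operatorname{Tr}(\alpha x+\beta x^3)}\bigr)_{x\in\F_q},
 \qquad\alpha,\beta\in\F_q.
\]
The product of the coordinates indexed by a set $I\subset\F_q$ has
average zero unless $\sum_{x\in I}x=\sum_{x\in I}x^3=0$.  The first sum
is nonzero when $|I|=2$.  If $I=\{x_1,x_2,x_3,x_4\}$ and the first sum
vanishes, the second equals $(x_1+x_2)(x_1+x_3)(x_2+x_3)\neq0$.

For $q=4^k\geq16$, the Kerdock code of length $q$ has $q^2$ words, is
closed under complementation, and is an orthogonal array of strength
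$5$~\cite[Chapter~15]{MS77}.  Take one word from each complementary pair.
For $q=4$, do the same with all $16$ binary words.
\end{proof}

\subsection{Rational formulas}\label{subsec:rational}

\begin{proposition}\label{prop:rational}
A balanced list of $r$ vectors in $\{\pm1\}^n$ gives a quartic formula
with positive weights and at most $r+3n-2$ nodes, all in
$\sqrt n\,\Q^n$.  If $n$ is a square, then $r+n$ nodes suffice.
\end{proposition}

\begin{proof}
We first choose positive rational numbers $a,b$ with
\begin{equation}\label{eq:ab}
 (n-1)a^2+b^2=1,\qquad\Bigl(1-\frac1n\Bigr)a^2<b^2\leq a^2.
\end{equation}
If $n$ is a square, take $a=b=1/\sqrt n$.  In general, put
\[
 a=\frac{2s}{s^2+n-1},\qquad b=\frac{s^2-n+1}{s^2+n-1}.
\]
The equation in \eqref{eq:ab} holds identically.  The ratio $b/a$ is
continuous in $s>0$ and takes every real value, so a rational $s$ can be
chosen to satisfy the inequalities.

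For each $\epsilon$ in the list, the vector
$u_\epsilon=(a\epsilon_1,\ldots,a\epsilon_{n-1},b\epsilon_n)$ is a
rational unit vector.  Since the list is balanced,
\[
 \frac1r\sum_\epsilon(u_\epsilon\cdot v)^4
 =a^4\sum_{i<n}v_i^4+b^4v_n^4+6a^4\sum_{i<j<n}v_i^2v_j^2
  +6a^2b^2\sum_{i<n}v_i^2v_n^2.
\]
The mixed terms involving $v_n$ fall short of the others by
$6t$, where $t=a^2(a^2-b^2)$.  We supply them with the rational unit
vectors $(3e_i\pm4e_n)/5$, using
\[
 \frac{625}{288}\sum_{\pm}\Bigl(\frac{3v_i\pm4v_n}5\Bigr)^4
 =\frac9{16}v_i^4+6v_i^2v_n^2+\frac{16}9v_n^4.
\]
Comparison of coefficients gives
\begin{equation}\label{eq:rational-identity}
\begin{aligned}
 3a^4|v|^4={}&\frac1r\sum_\epsilon(u_\epsilon\cdot v)^4
  +\frac{625\,t}{288}\sum_{i<n}\sum_{\pm}\Bigl(\frac{3v_i\pm4v_n}5\Bigr)^4\\
 &+\Bigl(2a^4-\frac9{16}t\Bigr)\sum_{i<n}v_i^4
  +\Bigl(3a^4-b^4-\frac{16}9(n-1)t\Bigr)v_n^4.
\end{aligned}
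\end{equation}
By \eqref{eq:ab}, we have $0\leq t<a^4/n$ and $b\leq a$.  Hence the last
two coefficients are positive.

Thus $|v|^4$ is a positive combination of the fourth powers of at most
$r+2(n-1)+n$ linear forms given by rational unit vectors.  When $t=0$,
the second sum is absent.  Multiply these vectors by $\sqrt n$, and scale
the weights so that the combination equals $\kappa_n^2|v|^4$.  By
\eqref{eq:sphere-moments}, equation~\eqref{eq:cubature} then holds for
all $P=v^4$, and hence on $\Pol_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The nodes in Proposition~\ref{prop:rational} form a finite spanning
subset of $\sqrt n\,\Q^n$, so they generate a lattice.
Lemma~\ref{lem:gromov} gives an embedded optimal torus with
$N\leq2r+6n-4$, or with $N\leq2r+2n$ when $n$ is a square.  Substitute
the values of $r$ from Lemma~\ref{lem:signs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
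The least power of two $q\geq n$ satisfies $q\leq2(n-1)$.  Hence
\[
 \NT(n)\leq8(n-1)^2+6n-4<8n^2.
\]
For $n=4^k$, we have $n(n+1)\leq\NR(n)\leq\NT(n)\leq n(n+2)$.  Together
with Theorem~\ref{thm:lower}, this proves all the assertions.
\end{proof}

\section{Tight designs and tori of least dimension}\label{sec:tight}

When $N=n(n+1)$, the functional $L_x$ has rank $M$ at every point.  We
show that it is then the average over a tight $5$-design.  This design
could in principle rotate as $x$ varies, and we use
\eqref{eq:divergence} to exclude that possibility.

\subsection{Functionals of least rank}\label{subsec:least-rank}

The first lemma is classical~\cite{DGS}.  The second is a version of the
flat extension argument of Curto and Fialkow~\cite{CF96}.

\begin{lemma}\label{lem:tight}
In a quartic formula with $M$ nodes, evaluation at the nodes is an
isomorphism $\Pol_2\to\R^M$, every weight equals $1/M$, and
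\begin{equation}\label{eq:equiangular}
 (\xi_i\cdot\xi_j)^2=\frac{n^2}{n+2}\qquad(i\neq j).
\end{equation}
In particular, $\{\pm\xi_1,\ldots,\pm\xi_M\}$ is a tight $5$-design.
\end{lemma}

\begin{proof}
The map $q\mapsto(\sqrt{w_j}\,q(\xi_j))_j$ is an isometry from
$\Pol_2\subset L^2(\sigma)$ to $\R^M$.  The dimensions agree, so it is
bijective.  The reproducing kernel of $\Pol_2$ is
\[
 k(\xi,\eta)=\frac n2\Bigl(\frac{n+2}{n^2}(\xi\cdot\eta)^2-1\Bigr)
 \qquad(\xi,\eta\in S),
\]
and bijectivity gives $\sqrt{w_iw_j}\,k(\xi_i,\xi_j)=\delta_{ij}$.  Since
$k(\xi,\xi)=M$, the claims about weights and inner products follow.  Odd
forms average to zero on an antipodal set.  Forms of degrees $0$ and $2$
become quartics after multiplication by a power of $|\xi|^2/n$.
\end{proof}

\begin{lemma}\label{lem:atomic}
An admissible functional $L$ of rank $M$ has the form
\[
 L(P)=\frac1M\sum_{j=1}^MP(\xi_j),
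\]
where $\{\pm\xi_j\}$ is a tight $5$-design.  For a smooth family of such
functionals, the $\xi_j$ can locally be chosen smoothly.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank}, some $T_\ell$ is an isomorphism.  Give $\Pol_2$
the inner product $(q,q')=L(\ell^2qq')$, and put $C_m=T_\ell^{-1}T_m$.
Then $C_\ell$ is the identity, and
\begin{equation}\label{eq:commuting}
 (C_mq,q')=L(\ell mqq'),\qquad (C_mq,C_{m'}q')=L(mm'qq').
\end{equation}
The first identity shows that each $C_m$ is self-adjoint.  The second is
symmetric in $m$ and $m'$, so these operators commute.  Hence there are
an orthonormal basis $b_1,\ldots,b_M$ of $\Pol_2$ and points
$\eta_j\in\R^n$ with
\[
 C_mb_j=m(\eta_j)b_j,\qquad\ell(\eta_j)=1.
\]

By definition, $C_m(\ell m')=mm'$.  Thus $mm'=C_mC_{m'}(\ell^2)$.
Writing $\ell^2=\sum_ja_jb_j$, we obtain $q=\sum_ja_jq(\eta_j)b_j$ for
every $q\in\Pol_2$.  The products $mm'qq'$ span $\Pol_6$, so
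\eqref{eq:commuting} yields
\[
 L(P)=\sum_{j=1}^Ma_j^2P(\eta_j)\qquad(P\in\Pol_6).
\]
Put $\xi_j=\sqrt n\,\eta_j/|\eta_j|$.  Then $L(P)=\sum_jw_jP(\xi_j)$ with
$w_j\geq0$.  By \eqref{eq:trace}, these nodes and weights form a quartic
formula, and Lemma~\ref{lem:tight} applies.

In a smooth family, the form $L(\ell^2qq')$ remains positive definite
near a given parameter.  We may therefore keep $\ell$ fixed, and the
$C_m$ vary smoothly by \eqref{eq:commuting}.  The $\eta_j$ are distinct
by \eqref{eq:equiangular}, so some $C_m$ has simple spectrum.  Its
eigenlines vary smoothly, and hence so do the $\eta_j$ and $\xi_j$.
\end{proof}

\subsection{Homogeneity}\label{subsec:homogeneity}

\begin{proposition}\label{prop:homogeneous}
Every extremal map $f:\R^n\to\R^{n(n+1)}$ equals $F_X$ for some tight
$5$-design $X$, up to an orthogonal transformation of the target.
\end{proposition}

\begin{proof}
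By \eqref{eq:dimension-count}, every $L_x$ has rank $M$.  On a small ball
in $\R^n$, Lemma~\ref{lem:atomic} gives smooth vector fields
$\xi_1,\ldots,\xi_M$ of length $\sqrt n$ such that
$L_x(P)=M^{-1}\sum_jP(\xi_j(x))$.  Equation~\eqref{eq:divergence} becomes
\begin{equation}\label{eq:transport}
 \sum_{j=1}^M\Bigl(P(\xi_j)\operatorname{div}\xi_j
   +\nabla P(\xi_j)\cdot\partial_{\xi_j}\xi_j\Bigr)=0
 \qquad(P\in\Pol_5).
\end{equation}
Fix a point $x$ and an index $j$.  By Lemma~\ref{lem:tight}, there is a
$q_j\in\Pol_2$ with $q_j(\xi_i(x))=\delta_{ij}$.  Let $u$ be the value of
$\partial_{\xi_j}\xi_j$ at $x$.  Since $|\xi_j|$ is constant,
$u\cdot\xi_j(x)=0$.  The quintic $P=uq_j^2$ vanishes together with its
gradient at $\xi_i(x)$ for $i\neq j$.  At $\xi_j(x)$, it vanishes and has
gradient $u$.  Thus \eqref{eq:transport} gives $|u|^2=0$.  We have shown
that
\begin{equation}\label{eq:geodesic}
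 \partial_{\xi_j}\xi_j=0\qquad(1\leq j\leq M).
\end{equation}

The $\xi_j$ span $\R^n$, and their inner products are constant by
\eqref{eq:equiangular} and continuity.  Hence $\xi_j(x)=R(x)\xi_j(x_0)$
for a smooth orthogonal matrix $R(x)$.  It follows that
\[
 \partial_v\xi_j=\omega(v)\xi_j,\qquad\omega(v)=(\partial_vR)R^{-1},
\]
where $\omega(v)$ is skew-symmetric and linear in $v$.  By
\eqref{eq:geodesic}, the quadratic map $v\mapsto\omega(v)v$ vanishes at
every $\xi_j$.  It is therefore zero by Lemma~\ref{lem:tight}.
Polarization gives
\[
 \partial_v\xi_j=-\omega(\xi_j)v.
\]
Thus $\xi_j$ has a skew-symmetric derivative and is a Killing field of
Euclidean space.  Such a field is affine, and an affine field of constant
length is constant.  We conclude that $L_x$ is locally constant, and
hence constant on $\R^n$.

Let $X=\{\pm\xi_j\}$ be the resulting design.  By \eqref{eq:order-six},
we have $c(\partial)f=0$ for every cubic form $c$ vanishing on $X$.  Put
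$g_j=-q_j(\partial)f$.  Since $\sum_jq_j=|\xi|^2/n$, we have
$f=\sum_jg_j$.  If $v\perp\xi_j$, the cubic $vq_j$ vanishes on $X$, so
$\partial_vg_j=0$.  Together with $\Delta g_j=-ng_j$, this gives
\[
 g_j(x)=\alpha_j\cos(\xi_j\cdot x)+\beta_j\sin(\xi_j\cdot x),
 \qquad\alpha_j,\beta_j\in\R^{2M}.
\]
By \eqref{eq:order-four} and \eqref{eq:cubature}, we have
$\langle g_i,g_j\rangle=\delta_{ij}/M$ at every point.  For $i\neq j$,
the phases $\xi_i\cdot x$ and $\xi_j\cdot x$ vary independently.  Hence
the $2M$ vectors $\sqrt M\alpha_j$ and $\sqrt M\beta_j$ are orthonormal.
In this basis, $f=F_X$.
\end{proof}

\subsection{The lattice condition}\label{subsec:lattice}

\begin{lemma}\label{lem:lattice}
A tight $5$-design $X\subset S$ generates a lattice if and only if $n+2$
is a square.
\end{lemma}

\begin{proof}
Let $G=(\xi_i\cdot\xi_j)_{i,j=1}^M$.  By \eqref{eq:equiangular}, this
matrix is rational exactly when $n+2$ is a square.  If it is rational,
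then each $\xi_j$ is a rational combination of $n$ independent members of
$X$, so $X$ generates a lattice.

Conversely, $\sum_j(\xi_j\cdot v)^2=M|v|^2$ shows that $G/M$ is the
orthogonal projection of $\R^M$ onto the subspace
$\{(\xi_j\cdot v)_j:v\in\R^n\}$.  If $X$ generates a lattice $\Lambda$,
the integer vectors obtained from $v\in\Lambda^*$ span this subspace.
The projection is therefore rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
The first assertion follows from Propositions~\ref{prop:torus-rigidity}
and~\ref{prop:homogeneous}.  If $\NR(n)=n(n+1)$, then
Propositions~\ref{prop:flat-rigidity} and~\ref{prop:homogeneous} produce
a tight $5$-design.  Conversely, such a design gives the extremal map
$F_X$ by Lemma~\ref{lem:gromov}.  With Theorem~\ref{thm:lower}, this
proves~(1).

If $F_X$ covers a torus $\R^n/\Gamma$, then $X\subset2\pi\Gamma^*$.
Thus $X$ generates a lattice, and $n+2$ is a square by
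Lemma~\ref{lem:lattice}.  The converse follows from
Lemmas~\ref{lem:lattice} and~\ref{lem:gromov}.  This proves~(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Tight $5$-designs exist for $n=2,3,7,23$, and the corresponding values of
$n+2$ are $4,5,9,25$.  Theorem~\ref{thm:equality} gives the stated values
of $\NT$ and $\NR$.  It also shows that $B^{12}$ contains no optimal
$3$-torus.

As in \cite[Section~2.A]{Gro25}, replace the six icosahedral frequencies
$\xi_j$ by nearby vectors $\xi_j'\in\Q^3$.  The map
$F'(x)=6^{-1/2}(e^{\ii\xi_j'\cdot x})_j$ is periodic and immerses a
$3$-torus in $B^{12}$.  Its second derivatives are normal, so
\[
 \curv(F')=\max_{v\neq0}
 \frac{\bigl(\frac16\sum_j(\xi_j'\cdot v)^4\bigr)^{1/2}}
      {\frac16\sum_j(\xi_j'\cdot v)^2}.
\]
This tends to $\kappa_3$ as $\xi_j'\to\xi_j$.  Petrunin's inequality then
gives $\mathcal C_{12}(\T^3)=\kappa_3$.
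\end{proof}

\subsection{The remaining dimensions}\label{subsec:remaining}

By \eqref{eq:equiangular}, a tight $5$-design gives $n(n+1)/2$
equiangular lines in $\R^n$.  For $n>3$, this is possible only when $n+2$
is the square of an odd integer~\cite{LS73}.  Thus $\NT(n)>n(n+1)$ for
all other $n\geq3$.  No tight $5$-design is known with $n>23$; see
Xu~\cite{Xu26} for recent obstructions.  By Theorem~\ref{thm:equality},
an exact formula for $\NT(n)$ would decide this existence problem.

Theorem~\ref{thm:lower} also shows that, for $N<n(n+1)$, the normal
curvatures of flat $n$-tori in $B^N$ are bounded away from $\kappa_n$.
Our compactness argument does not apply to arbitrary induced metrics.

\begin{problem}\label{prob:remaining}
Does $\NT(n)/n^2$ tend to $1$?  Is $\mathcal C_N(\T^n)>\kappa_n$ whenever
$N<n(n+1)$?
\end{problem}

\end{document}
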